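\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A first-moment proof that\\ grounded Lipschitz functions on trees are flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Peled, Samotij and Yehudayoff proved that the value at the root of a uniformly
random grounded $M$-Lipschitz function on a $d$-ary tree has doubly exponential
tails. We give a short elementary proof that treats all $d\ge2$ and $M\ge1$ at
once. The key observation is that the bound $\E|f(v_0)|\le M+\frac12$ passes from
each depth to the next. The proof also improves the constant in the theorem for
every $d$, to within a factor $e^2$ of the best possible.
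\end{abstract}

\section{Introduction}

Let $T(d,k)$ be the rooted tree of depth $k$ in which every vertex at depth less
than $k$ has $d$ children, and let $v_0$ be its root. Let $L_M(d,k)$ be the set of
integer-valued functions on its vertices that vanish on the leaves and change by
at most $M$ along every edge. Put
\[
\theta=\frac12+\frac1{d+1},\qquad \alpha=\theta^d .
\]

\begin{thm}\label{thm:main}
Let $d\ge2$ and $M,k\ge1$ be integers, and let $f$ be uniform in $L_M(d,k)$. Then
for every integer $t\ge1$,
\begin{equation}\label{eq:main}
\Pr(f(v_0)=M+t)\le \alpha^{d^{\lfloor (t-1)/M\rfloor}}\,\Pr(f(v_0)=0).
\end{equation}
In addition,
\begin{equation}\label{eq:zero}
\Pr(f(v_0)=0)\le\frac1{1+2^{1-d}M}.
\end{equation}
\end{thm}

The main theorem of Peled, Samotij and Yehudayoff \cite{PSY} is this statement
with $9/10$ in place of $\alpha$, and with $(3/4)^d$ in place of $\alpha$ when
$d\ge3$. Theorem~\ref{thm:main} contains it, since $\alpha=25/36<9/10$ for $d=2$
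and $\theta\le3/4$ for $d\ge3$.

\paragraph{Previous work.}
Benjamini, H\"aggstr\"om and Mossel \cite{BHM} proved an analogous tail bound for
graph homomorphisms to $\Z$. Lipschitz functions on trees were treated for
$M\le cd/\log d$ in \cite{PSYexp}, and for all $M$ and $d$ in \cite{PSY}. Butler,
Krishnan, Ray and Spinka \cite{BKRS} gave another proof of tightness of the root
value for $M=1$. Lammers and Toninelli \cite{LT} used log-concavity to bound the
variance of homomorphisms on trees of minimum degree at least three. Heller and
Spinka \cite{HS} extended that method to general trees and to $M$-Lipschitz
functions; their tail bounds are subgaussian. To our knowledge, the argument
of \cite{PSY} has remained the only proof of the full theorem.

That argument propagates a bound of the form
$\Pr(f(v_0)=t+M)\le a\Pr(f(v_0)=t)$ up the tree. For large $M$, one step turns $a$
into roughly $((1+a)/2)^d$, which for $d=2$ exceeds $a$ whenever $a<1$. The proof
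therefore has three regimes: $d\ge3$; $d=2$ and $M\le10$; $d=2$ and $M\ge11$. The
last uses a strengthened induction hypothesis, three tuned parameters and three
subcases, each closed by a numerical check.

\paragraph{What is new.}
We propagate the first moment instead (Lemma~\ref{lem:key}). This replaces the
whole analysis just described by one argument, with no regimes, tuned parameters
or numerical checks, and it gives the smaller constant $\alpha$. The only tools
are convexity and Chebyshev's sum inequality. The routine steps follow the ideas
of \cite{PSY} and are proved again here. They are the recursion, unimodality, the
passage from exponential to doubly exponential decay, and~\eqref{eq:zero}. We
compare heights $M+1$ apart, where \cite{PSY} compares heights $M$ apart. This is
enough for \eqref{eq:main} and avoids error terms in $1/M$.

\section{The proof}\label{sec:proof}

Fix $d\ge2$ and $M\ge1$. Let $I=\{-M,\dots,M\}$ and $N=|I|=2M+1$. Let $X_k$ be the
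root value of a uniform element of $L_M(d,k)$, so that $X_0=0$. Write
\[
p_k(t)=\Pr(X_k=t),\qquad p_k[a,b]=\Pr(a\le X_k\le b),\qquad
w_k(t)=2\,p_k[t-M,t+M].
\]
An element of $L_M(d,k+1)$ with root value $t$ is the same as a $d$-tuple of
elements of $L_M(d,k)$ with root values in $[t-M,t+M]$. Hence, for a normalizing
constant $Z_k>0$,
\begin{equation}\label{eq:rec}
p_{k+1}(t)=w_k(t)^d/Z_k .
\end{equation}

\emph{Both $p_k(t)$ and $w_k(t)$ are nonincreasing functions of $|t|$.} Indeed,
this is true of $p_0$. If it is true of $p_k$, then $w_k$ is even and
$w_k(t)-w_k(t+1)=2p_k(t-M)-2p_k(t+M+1)\ge0$ for $t\ge0$. So it is true of $w_k$,
and by \eqref{eq:rec} of $p_{k+1}$. We call this property \emph{unimodality}.

\begin{lemma}\label{lem:key}
For every $k\ge0$,
\[
\textup{(a)}\quad \E|X_k|\le\frac N2,
\qquad\qquad
\textup{(b)}\quad p_k[M+1,2M+1]\le\frac2{d+1}\,p_k[0,M].
\]
\end{lemma}

\begin{proof}
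Both are trivial for $k=0$. We assume (a) for $k$ and prove both for $k+1$. Write
$w=w_k$. By symmetry, for $s\ge1$,
\begin{equation}\label{eq:tail}
w(M+s)=2\,p_k[s,s+2M]\le\Pr(|X_k|\ge s),
\qquad\text{so}\qquad
\sum_{s\ge1}w(M+s)\le\E|X_k|\le\frac N2 .
\end{equation}
Since $w$ is even and $\sum_{t\in\Z}w(t)=2N$, the average of $w$ over $I$ is at
least $1$. By unimodality and by convexity of $x^d$, respectively,
\begin{equation}\label{eq:centre}
w(0)\ge1\qquad\text{and}\qquad\sum_{t\in I}w(t)^d\ge N .
\end{equation}

(a) Both $N/2-|t|$ and $w(t)^d$ are nonincreasing in $|t|$, and the first has
average $(N^2+1)/(4N)\ge N/4$ over $I$. Chebyshev's sum
inequality\footnote{If $(g(s)-g(t))(h(s)-h(t))\ge0$ for all $s,t\in I$, then
$|I|\sum_I gh\ge\sum_I g\sum_I h$. To prove it, sum the hypothesis over $s$ and
$t$.} and \eqref{eq:centre} give
\[
\sum_{t\in I}\Big(\frac N2-|t|\Big)w(t)^d\ge\frac{N^2}4 .
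\]
Outside $I$, the numbers $u_s=w(M+s)$, $s\ge1$, are nonincreasing, and they lie in
$[0,1]$ by \eqref{eq:tail}. Exactly $2s-1$ pairs $(i,j)$ of positive integers have
$\max(i,j)=s$, and each of them has $u_iu_j\ge u_s^2\ge u_s^d$. So, by
\eqref{eq:tail},
\[
\sum_{t\notin I}\Big(|t|-\frac N2\Big)w(t)^d
=\sum_{s\ge1}(2s-1)u_s^d
\le\Big(\sum_{s\ge1}u_s\Big)^2\le\frac{N^2}4 .
\]
Subtracting gives $\sum_{t\in\Z}(|t|-N/2)\,w(t)^d\le0$. By \eqref{eq:rec}, this is
(a) for $k+1$.

(b) Let $1\le s\le M+1$. By unimodality, the average of $p_k$ over the $2s-1$
points $|t|<s$ is at least its average over $I$, which is $w(0)/(2N)\ge1/(2N)$.
Hence $u_s\le\Pr(|X_k|\ge s)\le1-(2s-1)/(2N)$. The value of a convex function at
$s-\frac12$ is at most its integral over $[s-1,s]$, so
\[
\sum_{t=M+1}^{2M+1}w(t)^d
\le\sum_{s=1}^{M+1}\Big(1-\frac{s-1/2}{N}\Big)^d
\le\int_0^N\Big(1-\frac xN\Big)^d\,\mathrm{d}x=\frac N{d+1}.
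\]
On the other hand, $\sum_{t=0}^Mw(t)^d\ge N/2$ by \eqref{eq:centre} and symmetry.
By \eqref{eq:rec}, this gives (b) for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $k$ that
\begin{equation}\label{eq:ratio}
p_k(t+M+1)\le\theta^{d^{j+1}}p_k(t)
\qquad\text{for all integers $t\ge0$, where $j=\lfloor t/M\rfloor$.}
\end{equation}
Applied with $t-1$ in place of $t$, this gives \eqref{eq:main}, because
$p_k(t-1)\le p_k(0)$.

For $k=0$ the left side of \eqref{eq:ratio} is zero. Assume \eqref{eq:ratio} for
$k$, and write $p=p_k$ and $w=w_k$. By \eqref{eq:rec}, it suffices to show that
\[
w(t+M+1)\le\theta^{d^{j}}w(t).
\]
If $j\ge1$, every integer $s\in[t-M,t+M]$ has $\lfloor s/M\rfloor\ge j-1\ge0$.
Hence $p(s+M+1)\le\theta^{d^j}p(s)$, and we sum over $s$.

If $j=0$, then $0\le t<M$. Put $A=p[0,M]$, and note that $w(t)\le w(0)\le4A$. We
have $p[t-M,t]\ge A$, because $p[t-M,-1]=p[1,M-t]\ge p[t+1,M]$. By unimodality and
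Lemma~\ref{lem:key}(b), we also have $p[t+M+1,t+2M+1]\le2A/(d+1)$. Therefore
\begin{align*}
w(t)-w(t+M+1)&=2\,p[t-M,t]-2\,p[t+M+1,t+2M+1]\\
&\ge2A-\frac{4A}{d+1}=(1-\theta)\,4A\ge(1-\theta)\,w(t).
\end{align*}
This completes the induction.

Finally, for every $k\ge0$ we have $w_k(M)\ge2p_k[0,M]\ge w_k(0)/2$. By
\eqref{eq:rec} and unimodality, $p_{k+1}(t)\ge2^{-d}p_{k+1}(0)$ for the $2M$
nonzero $t\in I$. So $1\ge(1+2^{1-d}M)\,p_{k+1}(0)$, which is \eqref{eq:zero}.
\end{proof}

\section{Two complements}

\paragraph{The constant is optimal up to a factor $e^2$.}
Since $X_1$ is uniform on $I$, the recursion \eqref{eq:rec} gives
$p_2(M+1)/p_2(0)=(M/(2M+1))^d$, which tends to $2^{-d}$ as $M\to\infty$. So no
constant smaller than $2^{-d}$ can replace $\alpha$ in \eqref{eq:main} for all $M$
and $k$. Our constant is $\alpha=2^{-d}(1+\frac2{d+1})^d<e^2\,2^{-d}$.

\paragraph{Real-valued functions.}
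The second theorem of \cite{PSY} also follows, with better constants, by the
limiting argument used there.

\begin{cor}
Let $d\ge2$ and $k\ge1$. Let $f$ be uniform among the real-valued functions on
$T(d,k)$ that vanish on the leaves and change by at most $1$ along every edge.
Then for every $x>0$,
\[
\Pr(f(v_0)\ge1+x)\le2^{d+1}\alpha^{d^{\lceil x\rceil-1}} .
\]
\end{cor}

\begin{proof}
Let $f_M$ be uniform in $L_M(d,k)$ and let $J=\lceil x\rceil-1$. For integers
$t\ge xM$ we have $\lfloor(t-1)/M\rfloor=\lceil t/M\rceil-1\ge J$, and each value
is taken by at most $M$ integers $t$. Using Theorem~\ref{thm:main}, together with
$d^{J+i}\ge d^J+i$ and $\alpha\le3/4$, we get
\[
\Pr\big(f_M(v_0)/M\ge1+x\big)
\le\frac{M}{1+2^{1-d}M}\sum_{i\ge0}\alpha^{d^{J+i}}
\le\frac{2^{d-1}\alpha^{d^J}}{1-\alpha}\le2^{d+1}\alpha^{d^J}.
\]
Let $V$ be the set of non-leaf vertices. Then $f$ is uniform in a bounded convex
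polytope $P\subset\R^V$ with nonempty interior, and $f_M/M$ is uniform in
$P\cap(M^{-1}\Z)^V$. By convergence of Riemann sums, the left side tends to
$\Pr(f(v_0)\ge1+x)$ as $M\to\infty$.
\end{proof}

\end{document}
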